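\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\zed}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Every cellular algebra has a Schur algebra}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Let $A$ be a cellular algebra over a principal ideal domain. Many examples,
among them the endomorphism algebras of Young permutation modules, have the
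form $eSe$ for a quasi-hereditary algebra $S$ with duality. Bellamy and Thiel
ask, in \cite{BT}, whether every cellular algebra over a field is the
endomorphism algebra of a tilting module in a highest weight category with
duality. We shall show that $A$ always has the form $eSe$, and that their
question has a positive answer, with a double centraliser property. If $A$ is a
self-injective algebra over a field then $S$ is a quasi-hereditary cover of $A$.
We also characterise $S$ up to Morita equivalence. For generically semisimple
algebras this gives a uniqueness theorem for covers with no hypothesis on
extension groups.

\section{Introduction}

There are two familiar sources of cellular algebras, in the sense of Graham and
Lehrer, \cite{GL}. If $S$ is quasi-hereditary, with a compatible
anti-involution fixing an idempotent $e$, then $eSe$ is cellular, \cite{KX}.
This is how Donkin, \cite{D}, proves the cellularity of the endomorphism algebra
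of a Young permutation module. Secondly, the endomorphism algebra of a tilting
module in a highest weight category with duality is cellular, \cite{AST},
\cite{BT}. Bellamy and Thiel ask whether all cellular algebras arise in this way.

We shall show that both constructions give all cellular algebras. From any
cellular algebra $A$ over a principal ideal domain we construct a
quasi-hereditary algebra $S$ with duality such that $A=eSe$, and such that
multiplication by $e$ takes the standard modules bijectively to the given cell
modules, Theorem 6.3. Over a field we deduce that $A$ is one half of a
Schur--Weyl duality: there is a tilting module $Z$ for a quasi-hereditary
algebra $Q$ with duality such that
$$A=\End_Q(Z)\quad\hbox{and}\quad Q=\End_A(Z),$$
see Theorem 6.5. If $A$ is self-injective then also $S=\End_A(eS)^{\rm op}$, so
that $S$ is a quasi-hereditary cover, Theorem 6.6. There is no restriction on
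the characteristic.

The algebra $S$ is determined, up to Morita equivalence, by two conditions on its
standard modules, Theorem 5.1. If $A$ is split semisimple over the field of
fractions then one of the two is vacuous, and the other says only that $e$ kills
no non-zero submodule of a left or right standard module over a residue field,
Corollary 5.2. This is applied in Section 7 to Young permutation modules. In
particular the integral Schur algebra $S_\zed(n,n)$ is determined by the group
ring $\zed\Sym(n)$ and the dominance order.

Dlab and Ringel, \cite{DR}, showed that every finite dimensional algebra has the
form $eSe$ with $S$ quasi-hereditary, but their construction takes no account of
an involution or of prescribed cell modules. Schur algebras have been built from
cell modules under hypotheses on $\Hom$ and $\Ext^1$, see \cite{HN},
\cite{HHKP}, and from exact structures in the case of Hecke algebras, see
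\cite{DPS}. The standard uniqueness theorem, due to Rouquier, \cite{R}, is for
$1$-faithful covers, i.e.\ those for which the Schur functor preserves $\Hom$
and $\Ext^1$ between modules with a standard filtration.

We adjoin one heredity ideal at a time, as in Parshall and Scott, \cite{PS}.
The new step is to give the module $eS$ an $A$-valued form and to realise $S$ as
the algebra of those endomorphisms which have an adjoint, a device borrowed from
the theory of Hilbert $C^*$-modules. Existence and uniqueness then follow from
one lifting result, Proposition 4.1.

\section{Preliminaries}

Throughout, $R$ is an integral domain over which finitely generated projective
modules are free, for example a principal ideal domain or a local domain. We
write $K$ for its field of fractions. Unadorned tensor products are over $R$. A
\emph{lattice} is a module which is free of finite rank over $R$, and all our
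algebras are lattices. By a \emph{summand} of an $R$-module we mean a direct
summand over $R$.

The following is the notion of a standardly based algebra, \cite{DuRui}, for a
linear order.

\begin{definition}
A cell chain for an algebra $A$ consists of ideals
$A=A_1\supset A_2\supset\cdots\supset A_{m+1}=0$, non-zero left $A$-lattices
$W_i$, non-zero right $A$-lattices $W_i'$, and bimodule isomorphisms
$W_i\otimes W_i'\to A_i/A_{i+1}$, for $1\le i\le m$.
\end{definition}

Multiplication in $A_i/A_{i+1}$ is given by
$(w\otimes w')(v\otimes v')=g_i(w',v)\,w\otimes v'$, for a bilinear form
$g_i:W_i'\times W_i\to R$. The algebra is (split) \emph{quasi-hereditary} with
respect to the chain if the values of each $g_i$ generate the unit ideal. In
that case we write $\Delta_i,\Delta_i'$ for $W_i,W_i'$; these are the left and
right standard modules. Over a field the costandard module $\nabla_i$ is the
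dual of $\Delta'_i$, and we use the theory of standard filtrations and tilting
modules as in \cite{Ringel} and \cite[Appendix]{Dq}.

Let $A$ be cellular, with anti-involution ${}^*$ and cellular basis
$C^\lambda_{s,t}$. We refine the partial order to a linear order and discard any
empty cells. This gives a cell chain in which $W_i$ is the $i$th cell module,
$W_i'$ is $W_i$ with the right action $wa=a^*w$, and
$(w\otimes w')^*=w'\otimes w$.

Let $S$ be quasi-hereditary, with chain $S_i$, and let $e\in S$ be an idempotent
such that all $e\Delta_i$ and $\Delta_i'e$ are non-zero. Then $eSe$ has the cell
chain $eS_ie$, with sections $e\Delta_i\otimes\Delta_i'e$.

\begin{definition}
Let $A$ be an algebra with a cell chain. A Schur algebra for $A$ is a pair
$(S,e)$ as above, with an identification of $eSe$ and its cell chain with $A$
and its cell chain, such that the following conditions and their right-handed
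analogues hold for all $i$.

\medskip
{\rm (S1)} For each residue field $k=R/\mathfrak m$, the idempotent $e$ kills no
non-zero submodule of $k\otimes\Delta_i$.

{\rm (S2)} Every $A$-homomorphism $eS\to W_i$ which vanishes on $eS_i$ has the
form $y\mapsto yv$, for some $v\in\Delta_i$.
\end{definition}

\begin{remark}\rm
A map of lattices is a split injection over $R$ if and only if it is injective
modulo every maximal ideal. So (S1) says that the map
$\Delta_i\to\Hom_R(eS,W_i)$, taking $v$ to $(y\mapsto yv)$, is a split
injection. It therefore persists under base change to any field. Condition (S2)
holds for a $0$-faithful cover in the sense of \cite{R}, since then
$\Delta_i=\Hom_A(eS,W_i)$.
\end{remark}

\begin{lemma}
Let $A$ have a cell chain and suppose that $K\otimes A$ is split semisimple.

(i) The modules $K\otimes W_i$ are the simple $K\otimes A$-modules, each
occurring once. The order in which they occur determines the cell chain up to
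isomorphism.

(ii) Condition {\rm (S2)} is automatic.
\end{lemma}

\begin{proof}
The section $K\otimes(A_i/A_{i+1})$ is an ideal of a semisimple algebra, so it
has an identity element. Hence $g_i$ is non-degenerate over $K$ and the section
is $\End_K(K\otimes W_i)$. This gives the first assertion. It also shows that
$A_i$ kills no non-zero vector of $W_i$. Since $A_i$ kills $eS/eS_i$ we have
(ii).

The order determines the ideals $K\otimes A_i$, and so the ideals
$A_i=A\cap(K\otimes A_i)$. By Schur's Lemma two tensor factorisations of
$A_i/A_{i+1}$ differ by a map $\phi\otimes\phi'$, with $\phi,\phi'$ module
isomorphisms over $K$. The fractional ideals generated by the matrix entries of
$\phi$ and of $\phi'$ have product $R$, so they are principal. After rescaling,
$\phi$ and $\phi'$ have entries in $R$. The determinant of $\phi\otimes\phi'$ is
a unit, so both are invertible over $R$.
\end{proof}

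\section{Basic constructions}

We fix an algebra $A$ with a cell chain of length $m$. If $m\ge1$ we put
$J=A_m$, $W=W_m$, $W'=W_m'$ and identify $J$ with $W\otimes W'$. The algebra
$\bar A=A/J$ has a cell chain of length $m-1$.

By a \emph{pairing} $\cY=(Y,Y',\pi)$ we mean a left $A$-lattice $Y$, a right
$A$-lattice $Y'$ and a bilinear map $\pi:Y\times Y'\to A$ such that
$\pi(ay,y'a')=a\,\pi(y,y')\,a'$. An \emph{operator} $b$ on $\cY$ is a pair of
$A$-endomorphisms $y\mapsto yb$ of $Y$ and $y'\mapsto by'$ of $Y'$ such that
$$\pi(yb,y')=\pi(y,by').$$
The operators form an algebra $\cL(\cY)$. We have orthogonal sums
$\cY_1\perp\cY_2$, and the projection $\epsilon_j$ onto $\cY_j$ is an idempotent
operator with $\epsilon_j\cL(\cY_1\perp\cY_2)\epsilon_j=\cL(\cY_j)$.

We put
$$Y_J=\{y\in Y\mid \pi(y,Y')\subseteq J\},\qquad
Y'_J=\{y'\in Y'\mid\pi(Y,y')\subseteq J\}.$$
Then $\pi$ induces a map $\bar\pi$ from $\bar Y\times\bar Y'$ to $\bar A$, where
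$\bar Y=Y/Y_J$ and $\bar Y'=Y'/Y'_J$. We call
$\bar\cY=(\bar Y,\bar Y',\bar\pi)$ the \emph{reduction} of $\cY$. For $y\in Y_J$
the map $\pi(y,-)$ belongs to $\Hom_A(Y',W\otimes W')=W\otimes\Hom_A(Y',W')$,
and similarly on the other side.

\begin{definition}
For $m=0$ the zero pairing is admissible. For $m\ge1$ a pairing $\cY$ is
admissible if there are summands $N$ of $\Hom_R(Y,W)$ and $N'$ of
$\Hom_R(Y',W')$, consisting of $A$-homomorphisms, such that the following hold.

\medskip
{\rm (P1)} The maps $y\mapsto\pi(y,-)$ and $y'\mapsto\pi(-,y')$ are isomorphisms
$Y_J\to W\otimes N'$ and $Y'_J\to N\otimes W'$.

{\rm (P2)} We have $\Hom_A(\bar Y,W)\subseteq N$ and
$\Hom_A(\bar Y',W')\subseteq N'$.

{\rm (P3)} The reduction $\bar\cY$ is an admissible pairing for $\bar A$.
\end{definition}

Let $\cY$ be admissible. By (P1), $\pi$ is non-degenerate: if $\pi(y,Y')=0$ then
$y=0$, and similarly on the other side. We use (P1) to identify $Y_J$ with
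$W\otimes N'$ and $Y_J'$ with $N\otimes W'$, so that
$$\pi(w\otimes n',y')=w\otimes n'(y'),\qquad
\pi(y,n\otimes w')=n(y)\otimes w'. \eqno{(1)}$$
In particular $n(w\otimes n')\otimes w'=w\otimes n'(n\otimes w')$ for all
$w,w'$. Hence there is a bilinear form $g:N'\times N\to R$ with
$$n(w\otimes n')=g(n',n)\,w,\qquad n'(n\otimes w')=g(n',n)\,w'. \eqno{(2)}$$
By repeated reduction we obtain modules $N_i,N_i'$ and a form on
$N_i'\times N_i$, for $1\le i\le m$, with $N_m=N$. We call $\cY$ \emph{complete}
if the values of each of these forms generate the unit ideal.

An orthogonal sum of admissible pairings is admissible, its modules $N_i$ being
the direct sums of those of the terms. It is complete if one of the terms is.
We shall need two examples.

The \emph{regular pairing} $\cA$ has $Y=Y'=A$, with $\pi$ the multiplication
map. It is admissible, with $N=\Hom_A(A,W)=W$ and $N'=W'$, its reduction is the
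regular pairing of $\bar A$, and $\cL(\cA)=A$.

The pairing $(W,W',\pi)$ with $\pi(w,w')=w\otimes w'$ is admissible, with $N$
and $N'$ spanned by the identity maps. Here $g({\rm id},{\rm id})=1$ and the
reduction is zero.

An operator preserves $Y_J$ and $Y'_J$, so we have a homomorphism
$\cL(\cY)\to\cL(\bar\cY)$.

\begin{lemma}
Let $\cY$ be admissible. Then $N$ is a left and $N'$ a right $\cL(\cY)$-module,
and the kernel of $\cL(\cY)\to\cL(\bar\cY)$ is isomorphic to $N\otimes N'$ as a
bimodule. Multiplication in the kernel is given by the form $g$.
\end{lemma}

\begin{proof}
For an operator $b$ we put $(bn)(y)=n(yb)$ and $(n'b)(y')=n'(by')$. By (1) we
have $\pi(y,b(n\otimes w'))=(bn)(y)\otimes w'$. Since $b(n\otimes w')\in Y_J'$
we get $bn\in N$. Similarly $n'b\in N'$.

By non-degeneracy an operator $b$ is determined by the bilinear map
$B_b(y,y')=\pi(yb,y')$. If $b$ is in the kernel then
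$$B_b\in\Hom_R(Y\otimes Y',J)=\Hom_R(Y,W)\otimes\Hom_R(Y',W').$$
As $Yb\subseteq W\otimes N'$ and $bY'\subseteq N\otimes W'$, the element $B_b$
lies in both $\Hom_R(Y,W)\otimes N'$ and $N\otimes\Hom_R(Y',W')$. Since $N$ and
$N'$ are summands, it lies in $N\otimes N'$.

Conversely, for $n\in N$, $n'\in N'$ the maps $y\mapsto n(y)\otimes n'$ and
$y'\mapsto n\otimes n'(y')$ form an operator $b$ in the kernel, with
$B_b=n\otimes n'$. The bijection $b\mapsto B_b$ is a bimodule map, and the last
assertion follows from (2).
\end{proof}

\section{Lifting operators}

\begin{proposition}
If $\cY$ is admissible then $\cL(\cY)\to\cL(\bar\cY)$ is surjective.
\end{proposition}

\begin{proof}
Let $\bar b\in\cL(\bar\cY)$. We choose surjections $P\to Y$ and $P'\to Y'$ from
free $A$-modules of finite rank, and use them to evaluate $\pi$ on elements of
$P$ and $P'$. Let $\Omega,\Omega'$ be the kernels of $P\to\bar Y$ and
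$P'\to\bar Y'$. We lift the two components of $\bar b$ to $A$-homomorphisms
$\beta:P\to Y$ and $\beta':P'\to Y'$, and put
$$\delta(x,x')=\pi(\beta x,x')-\pi(x,\beta'x').$$
This takes values in $J$. Since $P$ and $P'$ are free we have
$\delta\in F\otimes F'$, where $F=\Hom_A(P,W)$ and $F'=\Hom_A(P',W')$. The maps
$P\to Y$ and $P'\to Y'$ split over $R$, so $N$ and $N'$ are summands of $F$ and
$F'$. We claim that
$$\delta\in F\otimes N'+N\otimes F'. \eqno{(1)}$$

Let $H=\Hom_A(\Omega,W)$ and let $r:F\to H$ be restriction. The kernel of $r$ is
$\Hom_A(\bar Y,W)$, which lies in $N$ by (P2). Hence $F/N\to H/r(N)$ is
injective. We define $r':F'\to H'$ similarly. Since $F/N\otimes F'/N'$ is torsion
free, the map
$$F/N\otimes F'/N'\to K\otimes H/r(N)\otimes H'/r'(N')$$
is injective. So it is enough to see that the restriction of $\delta$ to
$\Omega\times\Omega'$ has zero image on the right. Now
$\beta(\Omega)\subseteq Y_J=W\otimes N'$. By Section 3, (1), the restriction of
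the first term of $\delta$ therefore comes from $H\otimes r'(N')$. In the same
way the restriction of the second term comes from $r(N)\otimes H'$. This proves
the claim.

Now $F\otimes N'=\Hom_A(P,Y_J)$ and $N\otimes F'=\Hom_A(P',Y'_J)$. So by (1)
there are $A$-homomorphisms $\gamma:P\to Y_J$ and $\gamma':P'\to Y_J'$ with
$$\delta(x,x')=\pi(\gamma x,x')+\pi(x,\gamma'x').$$
Replacing $\beta$ by $\beta-\gamma$ and $\beta'$ by $\beta'+\gamma'$, we may
assume that $\delta=0$. If $x$ has image zero in $Y$ then
$\pi(\beta x,x')=\pi(x,\beta'x')=0$ for all $x'$, and so $\beta x=0$. Thus
$\beta$ factors through $Y$, and likewise $\beta'$ factors through $Y'$. The
resulting operator lifts $\bar b$.
\end{proof}

From the Proposition and Lemma 3.2 we get the following, by induction on $m$.

\begin{corollary}
If $\cY$ is admissible and complete then $\cL(\cY)$ is quasi-hereditary, with
sections $N_i\otimes N_i'$, $1\le i\le m$.
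\end{corollary}

We can now describe Schur algebras in terms of pairings.

\begin{proposition}
(i) Let $(S,e)$ be a Schur algebra for $A$. Then $\cY=(eS,Se,\pi)$, with $\pi$
the multiplication map, is admissible and complete. The natural map
$S\to\cL(\cY)$ is an isomorphism, and $\Delta_i\cong N_i$ for all $i$.

(ii) Let $\cY=\cA\perp\cY_0$ be admissible and complete, and let $e$ be the
projection onto $\cA$. Then $(\cL(\cY),e)$ is a Schur algebra for $A$.
\end{proposition}

\begin{proof}
We argue by induction on $m$.

(i) The algebra $S/S_m$ is a Schur algebra for $\bar A$, so its pairing is
admissible, and in particular non-degenerate. It follows that
$Y_J=eS_m=W\otimes\Delta'_m$ and $Y_J'=S_me=\Delta_m\otimes W'$, and that (P3)
holds. By Remark 2.3 we may identify $\Delta_m$ with a summand $N$ of
$\Hom_R(eS,W)$, and $\Delta_m'$ with a summand $N'$ of $\Hom_R(Se,W')$. Then (P1)
holds, (P2) is (S2), and $g$ is the form $g_m$ of $S$. By Lemma 3.2 the map
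$S\to\cL(\cY)$ takes $S_m$ isomorphically onto the kernel of
$\cL(\cY)\to\cL(\bar\cY)$. By induction $S/S_m\to\cL(\bar\cY)$ is an
isomorphism. Hence so is $S\to\cL(\cY)$.

(ii) The algebra $S=\cL(\cY)$ is quasi-hereditary by Corollary 4.2, and $eSe=A$.
For $y\in Y$ there is a unique $b\in eS$ with $1b=y$. Its components are the map
$a\mapsto ay$ on the term $A$ of $Y$, extended by zero, and the map
$y'\mapsto\pi(y,y')$ into the term $A$ of $Y'$. Thus $eS=Y$. Similarly $Se=Y'$,
and multiplication $eS\times Se\to A$ is $\pi$.

We have $eN=\Hom_A(A,W)=W$ and $N'e=W'$, and the section $eN\otimes N'e$ is
$J=W\otimes W'$. Moreover $eS_m=Y_J$, and the action $eS\times N\to W$ is
evaluation. So for $i=m$ condition (S1) holds because $N$ is a summand, and (S2)
is (P2). The assertions for $i<m$ follow by induction, since
$S/S_m=\cL(\bar\cY)$.
\end{proof}

\section{Uniqueness}

Let $(S^1,e_1)$ and $(S^2,e_2)$ be Schur algebras for $A$, with pairings
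$\cY_1,\cY_2$. The orthogonal sum $\cY_1\perp\cY_2$ is admissible and complete,
so $T=\cL(\cY_1\perp\cY_2)$ is quasi-hereditary. Let $\epsilon_j$ be the
projection onto $\cY_j$. By Proposition 4.3(i) we have
$\epsilon_jT\epsilon_j=S^j$, and the $\epsilon_jN_i$ are the standard modules of
$S^j$.

As $\cY_j$ is complete, the values of the form on
$N_i'\epsilon_j\times\epsilon_jN_i$ generate the unit ideal. So each element
$n\otimes n'$ of the section $T_i/T_{i+1}$ is a sum of products
$(n\otimes v')(v\otimes n')$ with $v\in\epsilon_jN_i$. Hence
$T_i\subseteq T\epsilon_jT+T_{i+1}$ for all $i$, and $T\epsilon_jT=T$.
Therefore $M\mapsto\epsilon_jM$ is an equivalence from $T$-modules to
$S^j$-modules.

Finally, $e_j$ is the projection onto an orthogonal summand $\cA$ of $\cY_j$.
Thus $(e_1+e_2)T(e_1+e_2)=\cL(\cA\perp\cA)$ is the algebra of $2\times2$ matrices
over $A$. A matrix unit gives a natural isomorphism of $A$-modules
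$e_1M\to e_2M$. This proves the following.

\begin{theorem}
Any two Schur algebras for an algebra $A$ with a given cell chain are Morita
equivalent. The equivalence matches the standard modules and commutes with the
Schur functors to $A$-modules.
\end{theorem}

Combining this with Lemma 2.4 we get a statement in which no cell chain has to
be given in advance.

\begin{corollary}
Suppose that $K\otimes A$ is split semisimple. For $j=1,2$ let $S^j$ be a
quasi-hereditary algebra with an idempotent $e_j$ such that $e_jS^je_j=A$.
Suppose that $e_j$ kills no non-zero submodule of a left or right standard module
over any residue field of $R$. Suppose also that the two chains list the simple
$K\otimes A$-modules in the same order. Then $S^1$ and $S^2$ are Morita
equivalent, compatibly with standard modules and Schur functors.
\end{corollary}

\begin{remark}\rm
Rouquier, \cite[Theorem 4.49]{R}, obtains this conclusion for $1$-faithful
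covers. The condition on submodules is usually much easier to check. For
instance, the standard modules of a rational Cherednik algebra are torsion free
over a polynomial ring, so the Knizhnik--Zamolodchikov functor kills none of
their non-zero submodules, for any value of the parameters, \cite{GGOR}. For
these algebras, comparison theorems outside the range of \cite{R} were proved by
other methods in \cite{RSVV} and \cite{L}.
\end{remark}

\section{Schur algebras of cellular algebras}

We now come to the main result. In this section $R$ is a principal ideal domain
(possibly a field) and $A$ is cellular, with the cell chain described in
Section 2.

A \emph{hermitian lattice} is a left $A$-lattice $Y$ with a bilinear map
$\pi:Y\times Y\to A$ such that
$$\pi(ay,y')=a\,\pi(y,y'),\qquad\pi(y',y)=\pi(y,y')^*.$$
We regard it as a pairing, with $Y'=Y$ made into a right module by means of
${}^*$. Interchanging the two components of an operator gives an anti-involution
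of $\cL(Y)$. If $Y$ is admissible then $N_i'=N_i$, and the anti-involution acts
on $N_i\otimes N_i$ by interchanging the factors. We write $Y^-$ for $Y$ with the
form $-\pi$; this is admissible if $Y$ is. The two examples of Section 3 are
hermitian: they are $A$ with the form $a(a')^*$ and $W$ with the form
$w\otimes w'$.

We need a lemma on matrices, of the kind used to present linking forms by
integral forms, cf.\ \cite{Wall}. Call a matrix over $K$ \emph{integral} if its
entries lie in $R$.

\begin{lemma}
Let $X$ be a symmetric $d\times d$ matrix over $K$ and let $X_1=X\oplus0$, where
the zero block has size at least $d$. There is an integral symmetric matrix $s$
such that $(X_1\oplus(-X_1))+s$ is invertible with integral inverse.
\end{lemma}

\begin{proof}
We first find an integral matrix $t$, not necessarily symmetric, such that
$B=X_1+t$ has an integral inverse. For this we may multiply $X_1$ on either side
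by matrices invertible over $R$. By the Smith normal form we are reduced to the
block $(0)$, which we replace by $(1)$, and to blocks ${\rm diag}(a/b,0)$ with
$a,b$ coprime. Choose $u,v\in R$ with $av-bu=1$. Then
$$\begin{pmatrix}a/b&1\\u&v\end{pmatrix}^{-1}
=\begin{pmatrix}bv&-b\\-bu&a\end{pmatrix},$$
as required.

Now $X_1\oplus(-X_1)$ is congruent over $R$ to
$\left(\begin{smallmatrix}0&X_1\\X_1&X_1\end{smallmatrix}\right)$. We add
$\left(\begin{smallmatrix}0&t\\t^{T}&0\end{smallmatrix}\right)$ and use
$$\begin{pmatrix}0&B\\B^{T}&X_1\end{pmatrix}^{-1}
=\begin{pmatrix}-(B^{T})^{-1}X_1B^{-1}&(B^{T})^{-1}\\B^{-1}&0\end{pmatrix}.$$
This is integral, since $X_1B^{-1}=1-tB^{-1}$.
\end{proof}

\begin{proposition}
Let $\bar Y_0$ be an admissible hermitian $\bar A$-lattice. There is an
admissible hermitian $A$-lattice with reduction
$\bar Y=\bar Y_0\perp\bar Y_0^-$.
\end{proposition}

\begin{proof}
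{\it Step 1. Lifting the form to a free module.}

Let $P\to\bar Y_0$ be a surjection from a free $A$-module of finite rank, with
kernel $\Omega$. The cellular basis gives a ${}^*$-stable complement to $J$ in
$A$. Lifting the Gram matrix of the generators into this complement, we obtain a
hermitian form $\pi_0$ on $P$ which induces the form on $\bar Y_0$.

Put $F=\Hom_A(P,W)$ and $H=\Hom_A(\Omega,W)$. Let $r:F\to H$ be restriction and
let $U=r(F)$. These are free $R$-modules. Since $\pi_0(P,\Omega)\subseteq J$ and
$P$ is free, there are $\phi_j\in F$ and $h_j\in H$ with
$$\pi_0(x,\omega)=\sum_j\phi_j(x)\otimes h_j(\omega),\qquad
x\in P,\ \omega\in\Omega. \eqno{(1)}$$
The restriction of $\pi_0$ to $\Omega\times\Omega$ is the tensor
$X=\sum_j r(\phi_j)\otimes h_j$. This is symmetric and lies in $U\otimes H$, so
it lies in $K\otimes U\otimes U$. Choosing a basis of $U$ we regard it as a
symmetric matrix over $K$.

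\medskip
{\it Step 2. Normalising the lift.}

We make three changes, keeping the notation. First we add to $P$ copies of $A$,
mapping to zero in $\bar Y_0$ and carrying the zero form. Each copy adds a term
$W$ to $U$ and a zero block to $X$, so we may replace $X$ by a matrix $X_1$ as in
Lemma 6.1. Next we replace $P$ by $P\perp P^-$. Now $P$ maps onto $\bar Y$ and
the matrix is $X_1\oplus(-X_1)$. Lastly, a symmetric element of $F\otimes F$ is a
$J$-valued hermitian form on $P$, and we may add it to $\pi_0$. Since $F\to U$
splits over $R$, this allows us to add any integral symmetric matrix to $X$.

By Lemma 6.1 we may therefore assume that $X$ has an integral inverse. The
inverse is a symmetric bilinear form on $U$, which we pull back to a form
$g:F\times F\to R$. Thus $g(\phi,F)=0$ if $r(\phi)=0$, and
$$\sum_j g(\phi,\phi_j)\,h_j=r(\phi),\qquad\phi\in F. \eqno{(2)}$$

\medskip
{\it Step 3. The module.}

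We extend $\pi_0$ to a hermitian form $\pi$ on $P\oplus(W\otimes F)$, where $A$
acts on the second term through $W$, by putting
$$\pi(x,w\otimes\phi)=\phi(x)\otimes w,\qquad
\pi(w\otimes\phi,w'\otimes\phi')=g(\phi,\phi')\,w\otimes w'.$$
We have the $A$-homomorphism $\theta:\Omega\to W\otimes F$ given by
$\theta(\omega)=\sum_jh_j(\omega)\otimes\phi_j$. By (1) we have
$\pi(x,\omega)=\pi(x,\theta(\omega))$ for $x\in P$. By (2) we have
$$\pi(w\otimes\phi,\theta(\omega))=w\otimes\phi(\omega)=\pi(w\otimes\phi,\omega).$$
So the submodule $\{\omega-\theta(\omega)\mid\omega\in\Omega\}$ lies in the
radical of $\pi$. Let $Y$ be the quotient by this submodule. We have an exact
sequence
$$0\to W\otimes F\to Y\to\bar Y\to0,$$
so $Y$ is a hermitian lattice. Modulo $J$ its form is that of $\bar Y$, which is
non-degenerate. Hence $Y_J=W\otimes F$ and (P3) holds.

For $\phi\in F$ we have $\pi(y,w\otimes\phi)=n_\phi(y)\otimes w$, where
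$n_\phi\in\Hom_A(Y,W)$ is given by
$$n_\phi(x)=\phi(x),\qquad n_\phi(w'\otimes\phi')=g(\phi',\phi)\,w'.$$
Let $N=\{n_\phi\mid\phi\in F\}$. Restriction to $P$ takes $N$ isomorphically onto
$F$, which is a summand of $\Hom_R(P,W)$. So $N$ is a summand of $\Hom_R(Y,W)$
and (P1) holds. Finally let $\psi\in\Hom_A(\bar Y,W)$ and let $\phi$ be the map
it induces on $P$. Then $r(\phi)=0$, so $n_\phi$ vanishes on $W\otimes F$, and
$n_\phi=\psi$. This gives (P2).
\end{proof}

We claim that there is an admissible hermitian lattice of the form $A\perp Y_0$
such that each $N_i$ contains a vector $n_i$ with $g(n_i,n_i)=1$. For $m=0$ there
is nothing to prove. For $m\ge1$ let $\bar A\perp\bar Y_0$ be such a lattice for
$\bar A$, and let $Y$ be the lattice given by Proposition 6.2. Then
$A\perp Y\perp W$ is admissible, with reduction
$\bar A\perp\bar Y_0\perp\bar Y_0^-$. The term $W$ supplies $n_m$, and the claim
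follows.

Let $S=\cL(A\perp Y_0)$ and let $e$ be the projection onto $A$. By Proposition
4.3(ii), $(S,e)$ is a Schur algebra for $A$. Its anti-involution fixes $e$ and
restricts to that of $A$. For $v$ in a basis of $N_i$ choose $x_v\in S_i$ lifting
$v\otimes n_i$. Then $x_ux_v^*$ lifts $u\otimes v$, and
$(x_ux_v^*)^*=x_vx_u^*$. So these products form a cellular basis of $S$. We have
arrived at the following result.

\begin{theorem}
Let $A$ be a cellular algebra over a principal ideal domain, and fix a linear
refinement of the order on its cells. Then $A$ has a Schur algebra $(S,e)$,
unique up to Morita equivalence. It may be chosen to be cellular with respect to
its heredity chain, for an anti-involution which fixes $e$ and extends that of
$A$. In particular $A=eSe$ and the modules $e\Delta_i$ are the cell modules
of $A$.
\end{theorem}

Conversely, let $S$ be cellular and $e=e^*$ an idempotent. We may choose the
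basis of each cell module of $S$ to be compatible with $e$, and the non-zero
elements $eC^\lambda_{s,t}e$ then form a cellular basis of $eSe$, cf.\ \cite{KX}.
So Theorem 6.3 characterises cellular algebras.

We now take $R$ to be a field $k$, and $S$ as constructed above. Let $T(i)$ be
the indecomposable tilting module labelled by $i$. The following lemma is needed
mainly because $k$ may have characteristic $2$.

\begin{lemma}
The module $T(i)$ has a non-degenerate symmetric bilinear form such that
$(st,t')=(t,s^*t')$ for all $s\in S$.
\end{lemma}

\begin{proof}
Put $T=T(i)$ and let $T^\circ$ be $T$ made into a right module by means of
${}^*$. The ideals $S_j$ are ${}^*$-stable, so the duality
$M\mapsto\Hom_k(M^\circ,k)$ fixes the simple modules and
$\Hom_k(T^\circ,k)\cong T$. In particular $\Tor_1^S(T^\circ,\Delta_j)=0$ for all
$j$.

We have $S_jT/S_{j+1}T=\Delta_j\otimes M_j$, for vector spaces $M_j$, with
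$\dim M_i=1$ and $S_{i+1}T=0$. The element $f_j=n_j\otimes n_j$ is a
${}^*$-invariant idempotent of $S/S_{j+1}$ lying in $S_j/S_{j+1}$, and
$\Delta_j\cong(S/S_{j+1})f_j$. Hence
$$T^\circ\otimes_S\Delta_j\cong f_j(T/S_{j+1}T)=n_j\otimes M_j.$$
For $a$ in a basis of $M_j$ choose $t_{j,a}\in S_jT$ lifting $n_j\otimes a$. By
the vanishing of $\Tor_1$, the elements $t_{j,a}\otimes t_{j,b}$ form a basis of
$T^\circ\otimes_ST$. Interchanging the tensor factors permutes this basis. So the
coordinate function of the unique basis element with $j=i$ is a symmetric form
on $T$ with the stated invariance. The corresponding map
$T\to\Hom_k(T^\circ,k)\cong T$ is non-zero on the line $f_iT$. It is therefore
not nilpotent, and so is an isomorphism.
\end{proof}

\begin{theorem}
Let $A$ be a cellular algebra over a field. There is a quasi-hereditary algebra
$Q$, with an anti-involution fixing its simple modules, and a tilting $Q$-module
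$Z$, such that
$$A=\End_Q(Z)\quad\hbox{and}\quad Q=\End_A(Z).$$
Both anti-involutions are given by taking adjoints with respect to one
non-degenerate symmetric bilinear form on $Z$.
\end{theorem}

\begin{proof}
Let $T=\bigoplus_iT(i)$ and $Q=\End_S(T)$. By Ringel duality, \cite{Ringel}, $Q$
is quasi-hereditary, $T$ is a tilting $Q$-module and $\End_Q(T)=S$. So $Z=eT$ is
a tilting $Q$-module with $\End_Q(Z)=eSe=A$.

Since $T$ has a standard filtration, (S1) shows that $e$ kills no non-zero
submodule of $T$. Since $T$ has a costandard filtration, the right-handed form of
(S1) shows that $e$ kills no non-zero quotient of $T$. Thus $T=SZ$, and
restriction $Q\to\End_A(Z)$ is injective. Moreover $Se\otimes_AZ\to T$ is
surjective, with kernel killed by $e$. For $\psi\in\End_A(Z)$ the map
$Se\otimes_AZ\to T$ taking $x\otimes z$ to $x\psi(z)$ must vanish on this kernel.
Hence $\psi$ extends to $T$, and $Q=\End_A(Z)$.

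We give $T$ the orthogonal sum of the forms of Lemma 6.4. Taking adjoints gives
an anti-involution of $Q$. It fixes the projections onto the $T(i)$, and so fixes
the simple $Q$-modules. As $e=e^*$, the form is non-degenerate on $Z$.
\end{proof}

This answers the question of Bellamy and Thiel. We turn to the double
centraliser property for $S$ itself, and allow $R$ to be a principal ideal domain
again. The last part of the argument is a form of the doubling of dominant
dimension in the presence of a duality, see \cite{FK}, \cite{C}.

\begin{theorem}
Let $(S,e)$ be a Schur algebra for $A$, and let $k$ be a field which is an
$R$-algebra. If $k\otimes A$ is self-injective then the natural map
$$k\otimes S\to\End_{k\otimes A}(k\otimes eS)^{\rm op}$$
is an isomorphism. In particular, every self-injective cellular algebra over a
field has a quasi-hereditary cover with duality whose standard modules are taken
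to its cell modules.
\end{theorem}

\begin{proof}
We shall use only (S1), so by Remark 2.3 we may assume that $R=k$. The module
$Se$ has a standard filtration, so $Se\to\Hom_A(eS,A)$ is injective. Similarly
$eS\to\Hom_A(Se,A)$ is injective. Since $A$ is self-injective, $\Hom_A(-,A)$
preserves composition length, and so both maps are isomorphisms. Hence $Se$ and
$eS$ are injective $S$-modules.

Let $M$ have a standard filtration. Then $M$ embeds in $\Hom_A(eS,eM)$, and $eM$
embeds in a free $A$-module. So $M$ embeds in a direct sum of copies of $Se$.
Applying this to the right module $\Delta_i'$ and dualising, we see that
$\nabla_i$ is a quotient of a module $I$ which is projective and injective.

Choose an embedding $S\to(Se)^a$, with cokernel $C$. A homomorphism
$S\to\nabla_i$ lifts to $I$, and so extends to $(Se)^a$. Therefore
$\Ext^1_S(C,\nabla_i)=0$ for all $i$, and $C$ has a standard filtration. Thus we
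have an exact sequence $0\to S\to(Se)^a\to(Se)^b$. The natural map
$M\to\Hom_A(eS,eM)$ is an isomorphism for $M=Se$. By left exactness it is an
isomorphism for $M=S$.
\end{proof}

\begin{remark}\rm
The hypothesis of self-injectivity cannot simply be dropped, even if we allow a
different algebra $S$. The algebra $A=k[x,y]/(x,y)^2$ is cellular. Suppose that
$A=eSe$, that $S=\End_A(eS)^{\rm op}$, and that $S$ has an anti-involution fixing
$e$. Write $eS=A^a\oplus Y_0$, where $Y_0$ has no free summand. Then
$\Hom_A(eS,A)=Se$ is a twist of $eS$ by an automorphism of $A$, so
$\Hom_A(Y_0,A)$ is a twist of $Y_0$. But $\Hom_A(Y_0,A)=\Hom_A(Y_0,k)^2$ is
semisimple. So $Y_0$ is semisimple and $\dim Y_0=2\dim Y_0$. Hence $Y_0=0$, and
$S$ is Morita equivalent to $A$, which is not quasi-hereditary.

We do not know whether the existence statement of Theorem 6.3 holds over more
general base rings.
\end{remark}

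\section{Example: Young permutation modules}

We now identify the Schur algebra for some of the cellular algebras of \cite{D}.
For a partition $\mu$ of $n$ let $M(\mu)$ be the permutation module on the cosets
of the Young subgroup $\Sym(\mu)$. Let $\Gamma$ be a finite $\Sym(n)$-set whose
point stabilisers are conjugates of Young subgroups, and let $\zeta$ be the set
of partitions which dominate the type of some point stabiliser. We enlarge
$\Gamma$ to a finite $\Sym(n)$-set $\Omega$ whose stabilisers are the conjugates
of the groups $\Sym(\mu)$, $\mu\in\zeta$. We put
$$A=\End_{\Sym(n)}(\zed\Gamma),\qquad S=\End_{\Sym(n)}(\zed\Omega),$$
and let $e$ be the projection onto $\zed\Gamma$. We fix a linear refinement of
the dominance order in which $\zeta$ is a final segment.

By \cite[Corollary 4.3 and Proposition 5.1]{D}, which rest on Green's work
\cite{G1}, the algebra $S$ is quasi-hereditary with standard modules
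$\Delta(\lambda)$, $\lambda\in\zeta$. By \cite[Section 3, (2)]{D}, the component
of $\Delta(\lambda)$ belonging to an orbit of type $\mu$ is the $\mu$-weight
space of the Weyl module of highest weight $\lambda$ for the classical Schur
algebra $S_\zed(n,n)$. The cell chain induced on $A=eSe$ is that of
\cite[Theorem 6.3]{D}.

\begin{proposition}
Suppose that, for every $\mu\in\zeta$, the group $\Sym(\mu)$ contains the
stabiliser of a point of $\Gamma$. Then $(S,e)$ is a Schur algebra for $A$.
\end{proposition}

\begin{proof}
The algebra $\mathbb Q\otimes A$ is split semisimple and $S$ has an
anti-involution fixing $e$ and the heredity chain. By Lemma 2.4 it is enough to
check (S1) for left modules. Let $k$ be a field and let $v$ be a non-zero vector
of $k\otimes\Delta(\lambda)$, lying in the component of an orbit of type $\mu$.
We must show that $eSv\ne0$.

We regard $v$ as a weight vector of a Weyl module for $S_k(n,n)$. This is a
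submodule of the $n$th tensor power of the natural module, which has a
non-degenerate contravariant form and is generated by its weight space of weight
$(1^n)$, see \cite{G2}. It follows that $yv\ne0$ for some homomorphism
$y:M(\mu)\to M(1^n)$.

Choose a point stabiliser $H\le\Sym(\mu)$ of $\Gamma$, and let
$\iota:M(\mu)\to\zed[\Sym(n)/H]$ take a coset to the sum of the cosets of $H$
which it contains. Every homomorphism from $M(\mu)$ to the regular module
$M(1^n)$ is the map taking a coset to the sum of its elements, followed by an
endomorphism of $M(1^n)$. So $y$ factors through $\iota$. Hence $\iota v\ne0$,
and $\iota\in eS$.
\end{proof}

The hypothesis holds if $\zed\Gamma=E^{\otimes r}$, where $E$ is the natural
permutation module of rank $n$ and $r\ge1$. In that case $\zeta$ consists of the
partitions with $\mu_1\ge n-r$, and $\Sym(\mu)$ contains the stabiliser of a
tuple having $\min(r,n)$ distinct entries. So the auxiliary algebra used in
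\cite{D} to prove that $\End_{\Sym(n)}(E^{\otimes r})$ is cellular is determined,
up to Morita equivalence, by that algebra and the order on its cells.

The hypothesis also holds if $\Gamma$ is a regular orbit. Then $A$ is the group
ring and we may take $S=S_\zed(n,n)$. From Corollary 5.2 we obtain the following.

\begin{corollary}
Let $S$ be a quasi-hereditary $\zed$-algebra with an idempotent $e$ such that
$eSe=\zed\Sym(n)$. Suppose that, modulo each prime, $e$ kills no non-zero
submodule of a left or right standard module. Suppose also that the order induced
on the partitions of $n$ refines the dominance order. Then $S$ is Morita
equivalent to $S_\zed(n,n)$, compatibly with the Schur functors.
\end{corollary}

For $n\ge2$ the cover $S_\zed(n,n)$ is not $1$-faithful, since the trivial and
sign lattices have non-split extensions in both directions. So this case lies
outside the uniqueness theorem of \cite{R}.

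\end{document}
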